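\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Non-amenable simple \CA s with prescribed\\ $K$-theory and tracial completion}
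\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every II$_1$ factor with separable predual contains a weakly dense, unital, separable, simple \CA\ $A$ with a unique tracial state and
$$(K_0(A),K_0(A)_+,[1_A],K_1(A))=(\Z,\Z_+,1,\{0\}).$$
The algebra $A$ is projectionless and $KK$-equivalent to $\C$, and it has strict comparison, stable rank one and the lifting property. More generally, we determine all pairs consisting of the Elliott invariant and the uniform tracial completion of a unital separable simple \CA\ with strict comparison by traces and stable rank one. The two invariants are independent except that they share the trace simplex. We also determine all such pairs in the $\JS$-stable case.
\end{abstract}

\section{Introduction}

The first unital simple projectionless \CA\ was found by Blackadar \cite{Bl}. Jiang and Su \cite{JS} later found an infinite dimensional amenable one, $\JS$, whose Elliott invariant is that of $\C$, and Elliott \cite{El} realized every weakly unperforated invariant by an amenable algebra. Non-amenable algebras with the same invariants are more recent. D\u{a}d\u{a}rlat \cite{D} produced models for UHF-algebras. Fu and Lin \cite{FL} produced models for $\JS$, and from these obtained non-exact models for all weakly unperforated invariants. Moradi \cite{Mo} has an exact model for $\JS$ which is not isomorphic to its opposite. In these constructions the non-amenable part is placed on tracially small corners. In particular, the models for $\JS$ all generate the hyperfinite II$_1$ factor $\R$.

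Without amenability, however, a simple \CA\ $A$ has a second basic invariant. This is the factor $\pi_\tau(A)''$ if the tracial state $\tau$ is unique, and the uniform tracial completion $\overline A^{\,T(A)}$ of \cite{Oz,TC} in general. For amenable $\JS$-stable algebras it is determined by $T(A)$ (\cite[Theorem A]{TC}). The range problem for non-amenable simple \CA s is therefore to decide which Elliott invariants and which tracial completions occur together. Its first case is whether an arbitrary II$_1$ factor is generated by an algebra with the invariant of $\JS$.

Several results on dense subalgebras of factors are known. N.~Brown showed that each II$_1$ factor with separable predual contains a weakly dense copy of $C^*(\mathbb F_\infty)$ (\cite[Proposition 3.1]{Br}). Brown and Dykema \cite{BD} used limits of full free products to find dense simple quasidiagonal subalgebras of the free group factors. The closest result is due to Phillips \cite[Proposition 2.1]{Ph}. In any II$_1$ factor with separable predual he finds a dense simple separable subalgebra with a unique trace, real rank zero and $K_1=0$, whose $K_0$-group \emph{contains} a given countable subgroup of $\mathbb R$. The difficulty is to bound the $K$-theory from above. Each element of the factor that is adjoined may create projections of uncontrolled trace, and they cannot be removed later. Universal algebras have computable $K$-theory, but need not embed in the given factor. Also, a factor without property $\Gamma$ has no small, almost central corners in which to repair this.

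We solve the range problem for unital separable simple \CA s with strict comparison by traces and stable rank one. Call a tracially complete \CA\ \emph{regular} if it has real rank zero, its projections are compared by the designated traces, and it has projections of all possible traces (Definition \ref{Dreg}). Every II$_1$ factor is regular. Theorem \ref{Tmain} shows that the completions which occur are exactly the separable regular ones, and that \emph{each of them occurs together with every weakly unperforated Elliott invariant over the same simplex}. The algebra can be chosen to satisfy the UCT and to have the lifting property. In particular every II$_1$ factor with separable predual, Connes embeddable or not, is the weak closure of a projectionless model for $\JS$ (Corollary \ref{Cfactor}). For $\JS$-stable algebras the completions which occur are exactly the separable factorial McDuff ones, again with any invariant (Corollary \ref{CZ}). We also show that every unital separable \CA\ with a faithful tracial state embeds by a $KK$-equivalence into a simple monotracial one with strict comparison (Corollary \ref{Ckum}). This is a tracial counterpart of the purely infinite embeddings of Kumjian \cite{Ku}.

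The construction uses a single operation: adjoin to an algebra $B$ a universal contraction $y$ with $y^*by\ge a$. It creates Cuntz comparisons and new generators. It does not change the $KK$-class of $B$, by a variant of Pimsner's rotation argument \cite{Pi}. The main point is that it can be performed inside the prescribed completion. Indeed, among the solutions that leave some room, a generic one generates the universal algebra, and does so faithfully at every trace (Theorem \ref{Tgen}).

Section 2 collects notation and elementary facts. Section 3 studies the universal building blocks, and Section 4 embeds them. In Section 5 we construct the algebra $A$, and in Section 6 we prove its regularity properties. Section 7 determines the range of the invariants and gives the consequences mentioned above.

\section{Preliminaries}

\begin{nota}
We write $\Her(x)$ for the hereditary subalgebra generated by $x\ge0$, and $\lesssim$ for Cuntz subequivalence. The function $f_\ep$ is $0$ on $[0,\ep/2]$, is $1$ on $[\ep,\infty)$, and is linear in between. The sets of tracial states and of normalized 2-quasitraces of $A$ are $T(A)$ and $QT(A)$. These are extended, without normalization, to matrices and to $(A\otimes\K)_+$, and $d_\tau(x)=\lim_{\ep\to0}\tau(f_\ep(x))$. When a compact convex set $X\subset T(A)$ is fixed, $\wh x$ and $d(x)$ denote the functions $\tau\mapsto\tau(x)$ and $\tau\mapsto d_\tau(x)$ on $X$. Inequalities between them are pointwise. We say that $A$ has \emph{strict comparison by $X$} if $d(x)<d(z)$ implies $x\lesssim z$ for $x,z\in(A\otimes\K)_+$. \emph{Strict comparison by traces} is the case $X=T(A)\ne\emptyset$.

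A unital separable \CA\ has the \emph{lifting property} (LP) if each u.c.p.\ map from it into a quotient \CA\ has a u.c.p.\ lift. Separable amenable algebras have the LP. The LP passes to matrix algebras, to corners, and to unital full free products of two algebras (\cite{Bo}). Liftable u.c.p.\ maps with a separable domain form a point-norm closed set (\cite[Theorem 6]{Ar}). We denote by $\mathcal C$ the universal unital \CA\ generated by a contraction. It has the LP, since contractions lift. It is not exact, since $C^*(\Z_2*\Z_3)$ is one of its quotients.
\end{nota}

\begin{df}[\cite{TC}]
A \emph{tracially complete \CA} is a unital \CA\ $\M$ with a compact convex set $\emptyset\neq X\subset T(\M)$ such that $\|x\|_{2,X}=\sup_{\tau\in X}\tau(x^*x)^{1/2}$ is a norm in which the closed unit ball of $\M$ is complete. We call it \emph{separable} if it is $\|\cdot\|_{2,X}$-separable, and \emph{factorial} if $X$ is a face of $T(\M)$. If the unit ball of a \SCA\ $A$ is $\|\cdot\|_{2,X}$-dense in that of $\M$, then $\M$ is the uniform tracial completion $\overline A^{\,X}$.

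On bounded sets, multiplication and continuous functional calculus are uniformly $\|\cdot\|_{2,X}$-continuous. In particular, bounded $\|\cdot\|_{2,X}$-limits of positive elements are positive.
\end{df}

\begin{df}\label{Dreg}
A tracially complete \CA\ $(\M,X)$ is \emph{regular} if

(R1) $\M$ has real rank zero,

(R2) $\wh p\le\wh q$ implies $p\lesssim q$, for projections $p,q\in M_n(\M)$ and all $n$, and

(R3) each $f\in\Aff(X)$ with $0<f<1$ equals $\wh p$ for some projection $p\in\M$.

\noindent
A projection $p$ is \emph{$X$-full} if $\wh p>0$. A \SCA\ $B\subset\M$ is \emph{$X$-faithful} if $1_\M\in B$ and every $\tau\in X$ is faithful on $B$.
\end{df}

Regularity and $X$-faithfulness pass to matrix algebras. A II$_1$ factor is regular. So is every type II$_1$ factorial tracially complete \CA\ with complemented partitions of unity, and in particular every factorial McDuff one. For these, (R2) and (R3) are proved in \cite{TC}, and (R1) in \cite{ET}.

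\begin{lem}\label{Lcut}
Suppose that $\M$ has real rank zero. Let $p$ be a projection, $z\in(p\M p)_+$ and $\dt>0$. Then there is a projection $g\in\Her((z-\dt)_+)$ such that
$$\|(p-g)z(p-g)\|\le2\dt\quad\text{and}\quad\wh g\le\wh z/\dt .$$
If $\tau((z-\dt)_+)>0$ for all $\tau\in X$, then $g$ may be chosen $X$-full.
\end{lem}

\begin{proof}
Put $z'=(z-\dt)_+$ and take $g$ far out in an approximate unit of projections for $\Her(z')$. The first estimate follows from $z\le z'+\dt p$, and the second from $\wh g\le d(z')\le\wh z/\dt$. For the last statement, $\|z'\|\tau(g)\ge\tau(gz'g)$, and the right side tends to $\tau(z')$ uniformly on the compact set $X$.
\end{proof}

\begin{nota}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\M_\omega$ be the \emph{norm} ultrapower of $\M$, and let $J$ be its ideal of classes of sequences with $\lim_\omega\|x_n\|_{2,X}=0$. We regard $\M$ as a subalgebra of $\M_\omega$.
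\end{nota}

\begin{lem}\label{LJ}
Let $(\M,X)$ be regular and let $r\in\M$ be a projection.

(1) If $C\subset\M_\omega$ is a separable \SCA, there is a positive contraction $e\in J$ which commutes with $C$ and acts as a unit on $C\cap J$.

(2) If $z\in(rJr)_+$, there is a projection $g\in rJr$ with $gz=z$.

(3) If $r$ is $X$-full and $f\in rJr$, $g\in J$ are projections, then $g\lesssim r-f$.
\end{lem}

\begin{proof}
Part (1) follows by a diagonal argument from the existence of an approximate unit of $C\cap J$ that is quasicentral in $C$; see \cite[Proposition 4.6]{KR}. For (2), represent $z$ by $z_n\in(r\M r)_+$ and apply Lemma \ref{Lcut} with $\dt_n=(\max\wh{z_n})^{1/2}+1/n$. The resulting projections define $g\in rJr$ with $(r-g)z(r-g)=0$. For (3), represent $f$ and $g$ by projections $f_n\le r$ and $g_n$. Then $\wh{f_n}+\wh{g_n}\le\wh r$ for $\omega$-almost all $n$, and (R2) applies.
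\end{proof}

\section{The building blocks}

\begin{df}\label{DU}
Let $B$ be a unital separable \CA, and let $a,b\in B$ satisfy
\begin{equation}\label{Eab}
a=a^*\le 1/4,\qquad b\ge0,\qquad\|b\|=1 .
\end{equation}
Let $j:B\to C$ be a unital homomorphism. An element $y\in C$ is a \emph{solution} if
$$y^*y\le1\quad\text{and}\quad y^*j(b)y\ge j(a).$$
It is a \emph{strict} solution, with \emph{margin} $\gamma>0$, if $y^*y\le1-\gamma$ and $y^*j(b)y\ge j(a)+\gamma$. Let $U=U(B,a,b)$ be the universal unital \CA\ generated by a unital homomorphism $\iota:B\to U$ and a solution $\mathbf y$. A solution $y\in C$ determines a homomorphism $\pi_y:U\to C$.
\end{df}

\begin{nota}
Choose a state of $B$ with value $1$ at $b$. Let $\sigma:B\to B(H)$ be a countably infinite multiple of its GNS representation. There is an isometry $S:\C\oplus H\to H$ with $\sigma(b)S=S$. Given $j:B\to C$, put
$$C^\sharp=L\big(C\oplus(H\otimes C)\big),\qquad j^\sharp(x)=j(x)\oplus(\sigma(x)\otimes1).$$
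Let $E_C:C^\sharp\to C$ be the compression to the first summand. For $y\in C$ and a positive contraction $s\in C$, define
$$y^{[s]}=\big(y(1-s)^{1/2}\oplus0\big)+2^{-1/2}(S\otimes1)\big(s^{1/2}\oplus1\big)\in C^\sharp .$$
The first term has range in $C$ and the second has range in $H\otimes C$. Hence, for $x\in\{1,b\}$,
\begin{equation}\label{Esharp}
(y^{[s]})^*j^\sharp(x)\,y^{[s]}=\Big((1-s)^{1/2}y^*j(x)y(1-s)^{1/2}+\tfrac12s\Big)\oplus\tfrac12 .
\end{equation}
\end{nota}

\begin{prop}\label{PU}
(1) The map $\iota$ is injective, and there is a conditional expectation $U\to B$.

(2) The map $\iota$ is a $KK$-equivalence.

(3) For $u\in U$, $\|u\|$ is the supremum of $\|\pi_Y(u)\|$ over the strict solutions $Y$ on separable Hilbert spaces.

(4) If $B$ has the LP, so does $U$.
\end{prop}

\begin{proof}
(1) Take $C=B$, $y=0$ and $s=1$. By \eqref{Eab} and \eqref{Esharp}, $0^{[1]}$ is a solution. It gives $\alpha:U\to B^\sharp$, and $E_B\circ\alpha\circ\iota=\id_B$.

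(2) The operator $2^{-1/2}S|_H$ is a solution for $\sigma$, so it gives $\beta:U\to B(H)$. Put $\beta_C=0\oplus(\beta\otimes1):U\to C^\sharp$. On the generators of $U$, the difference $\alpha-\beta_B$ vanishes on the summand $H\otimes B$, so it is compact. Thus $(\alpha,\beta_B)$ is a quasihomomorphism and defines $\kappa\in KK(U,B)$. Its restriction to $B$ is $(\id_B\oplus\sigma,0\oplus\sigma)$, so $\iota^*(\kappa)=1_B$.

For a scalar $t\in[0,1]$, \eqref{Esharp} shows that $\mathbf y^{[t]}\in U^\sharp$ is a solution, with margin $t/4$ if $t>0$. We obtain a point-norm continuous path of homomorphisms $\alpha_t:U\to U^\sharp$. As before, each $(\alpha_t,\beta_U)$ is a quasihomomorphism. At $t=1$ it represents $\iota_*(\kappa)$. At $t=0$ we have $\alpha_0=\id_U\oplus(\beta\otimes1)$, so it represents $1_U$.

(3) We have $\|\alpha_t(u)\|\to\|\alpha_0(u)\|=\|u\|$ as $t\to0$. Represent each $\alpha_t(U)$ faithfully on a separable Hilbert space.

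(4) The unital full free product $P=B*\mathcal C$ has the LP. Let $y\in\mathcal C$ be the generator, and let $\theta:P\to U$ be the quotient map, with kernel $I$. Note that $c=(y^*by-a)_-$ lies in $I$. Fix $t\in(0,1]$. Let $e$ run through an approximate unit of $I$ which is quasicentral in $P$, and put $s=t+(1-t)e$. Since $a\le1/4$,
\begin{align*}
(1-s)^{1/2}y^*by(1-s)^{1/2}+\tfrac12s\ \ge\ &(1-s)^{1/2}a(1-s)^{1/2}+s^{1/2}as^{1/2}\\
&-(1-s)^{1/2}c(1-s)^{1/2}+\tfrac t4 .
\end{align*}
The right side converges to $a+t/4$. By \eqref{Esharp}, $y^{[s]}\in P^\sharp$ is therefore a solution for a suitable $e$. The u.c.p.\ map $E_P\circ\pi_{y^{[s]}}:U\to P$ lifts $E_U\circ\alpha_t$, because $\theta(s)=t$. These maps converge pointwise to $\id_U$ as $t\to0$, so $\id_U$ has a u.c.p.\ lift $\lambda:U\to P$. If $\phi$ is a u.c.p.\ map from $U$ to a quotient and $\psi$ lifts $\phi\circ\theta$, then $\psi\circ\lambda$ lifts $\phi$.
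\end{proof}

The use of quasicentral approximate units to lift soft relations, as in (4), is a known technique; see \cite{LS,ES}.

\section{Embedding of the building blocks}

Throughout this section, $(\M,X)$ is regular and $B\subset\M$ is a separable $X$-faithful \SCA. We first copy an arbitrary representation of $B$ into a corner which is small, but is seen by all the traces.

\begin{lem}\label{Lstate}
Let $\phi$ be a state of $B$, let $F\subset B$ be finite, and let $\ep>0$. There is $\mu>0$ such that, for every projection $q\in\M$ with $\wh q\le\mu$, there is $v\in\M q$ with
$$\|v^*xv-\phi(x)q\|<\ep\quad\text{for all }x\in F.$$
\end{lem}

\begin{proof}
We may assume that $F$ is a self-adjoint set of contractions. By the Krein--Milman theorem, we may also assume that $\phi=\frac1k\sum_{j=1}^k\phi_j$ with each $\phi_j$ pure. Let $0<\eta<\min\{1,\ep/6\}$. By \cite[Proposition 2.2]{AAP} there are $h_j\in B_+$ of norm one with $\|h_j(x-\phi_j(x))h_j\|<\eta$ for $x\in F$. Since $B$ is $X$-faithful, Lemma \ref{Lcut} gives $X$-full projections $p_j\in\Her((h_j-1+\eta)_+)$. Then $\|h_jp_j-p_j\|\le\eta$, so
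\begin{equation}\label{Eexc}
\|p_jxp_j-\phi_j(x)p_j\|\le5\eta\quad\text{for }x\in F.
\end{equation}
Put $\dt=\eta^2/2k^2$ and choose $\mu>0$ such that $\mu+k|F|\mu/\dt\le\wh{p_j}$ for all $j$.

Let $\wh q\le\mu$. We choose partial isometries $w_1,\dots,w_k$ with
$$w_j^*w_j=q,\qquad w_jw_j^*\le p_j,\qquad\|w_i^*xw_j\|\le\eta/k\quad(i<j,\ x\in F).$$
Given $w_i$ for $i<j$, put $z=\sum_{i<j}\sum_{x\in F}p_jx^*w_iw_i^*xp_j$. Then $\wh z\le k|F|\mu$. Lemma \ref{Lcut} gives $g\le p_j$ with $\wh g\le k|F|\mu/\dt$ and $\|w_i^*x(p_j-g)\|\le\eta/k$ for $i<j$ and $x\in F$. By (R2), $q\lesssim p_j-g$, and this provides $w_j$.

Put $v=k^{-1/2}\sum_jw_j$. By \eqref{Eexc}, $\|v^*xv-\phi(x)q\|\le5\eta+\eta<\ep$ for $x\in F$.
\end{proof}

\begin{lem}\label{LT}
Let $\pi$ be a unital representation of $B$ on a separable infinite dimensional Hilbert space $L$, and let $p_\xi$ be the projection onto a unit vector $\xi\in L$. Then there is a homomorphism $T:\K(L)\to J$ such that
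\begin{equation}\label{ET}
xT(k)=T(\pi(x)k)\quad\text{for all }x\in B,\ k\in\K(L).
\end{equation}
Moreover, there are $X$-full projections $q_n\in\M$ and elements $v_n\in\M q_n$ whose classes $q,v\in\M_\omega$ satisfy $v^*v=q$ and $vv^*=T(p_\xi)$.
\end{lem}

\begin{proof}
Let $\xi_1=\xi,\xi_2,\dots$ be an orthonormal basis. Let $1\in F_1\subset F_2\subset\cdots$ be finite sets with dense union in $B$. Apply Lemma \ref{Lstate} to $M_n(B)\subset M_n(\M)$ and the state
$$[x_{ij}]\mapsto\frac1n\sum_{i,j}\la\pi(x_{ij})\xi_j,\xi_i\ra .$$
Use the projection $e_{11}\otimes q_n$, where, by (R3), $q_n\in\M$ has a sufficiently small constant trace in $(0,1/n)$. Multiplying the entries of the resulting column by $\sqrt n$, we get $v_{n,1},\dots,v_{n,n}\in\M q_n$ with
$$\|v_{n,i}^*xv_{n,j}-\la\pi(x)\xi_j,\xi_i\ra q_n\|<1/n\quad\text{for }x\in F_n .$$
The classes $V_i$ of $(v_{n,i})_{n\ge i}$ lie in $Jq$ and satisfy $V_i^*xV_j=\la\pi(x)\xi_j,\xi_i\ra q$ for all $x\in B$. So the $V_iV_j^*$ are matrix units, and they define $T$. With $c_i=\la\pi(x)\xi_j,\xi_i\ra$, we have
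$$\Big\|xV_j-\sum_{i\le m}c_iV_i\Big\|^2=\|\pi(x)\xi_j\|^2-\sum_{i\le m}|c_i|^2\longrightarrow0 .$$
This proves \eqref{ET}. Take $v_n=v_{n,1}$.
\end{proof}

\begin{df}
Let $a,b\in B$ satisfy \eqref{Eab}. A strict solution $y\in\M$ \emph{has room} if there is an $X$-full projection $r\in\M$ with $br=r$ and $ry=0$.
\end{df}

\begin{lem}\label{Ldense}
Let $y\in\M$ be a strict solution with room, let $u\in U(B,a,b)_+$ have norm one, and let $\ep>0$. Then there is a strict solution with room $\tilde y\in\M$ such that $\|\tilde y-y\|_{2,X}<\ep$ and
$$\tau\big(\pi_{\tilde y}((u-\tfrac12)_+)\big)>0\quad\text{for all }\tau\in X.$$
\end{lem}

\begin{proof}
Let $r$ witness that $y$ has room. By Proposition \ref{PU}(3) there are a representation $\pi$ of $B$ on a separable infinite dimensional space $L$, a strict solution $Y\in B(L)$, and a unit vector $\xi$ with $\la\pi_Y(u)\xi,\xi\ra>9/10$. Let $\gamma\le1/4$ be a margin for both $y$ and $Y$. Choose a $*$-polynomial $P$ with coefficients in $B$ such that $\|P(\mathbf y)-u\|<1/10$.

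Let $L_0$ be the finite dimensional space spanned by $\xi$ and by the vectors obtained by applying to $\xi$ the final segments of the monomials of $P(Y)$. Choose a finite rank positive contraction $h$ which is the identity on $L_0$, and for which $\|[h,\pi(a)]\|$ is small enough for \eqref{Ecomm} below. Such an $h$ exists, since a quasicentral approximate unit of $\K(L)$ can be chosen among the convex combinations of finite rank projections whose ranges contain $L_0$. Let $T,v,q$ be as in Lemma \ref{LT}.

\emph{Step 1: making space.} By Lemma \ref{LJ}(1) there is a positive contraction $e\in J$ which commutes with $B$ and $y$, and acts as a unit on $T(\K(L))$. By Lemma \ref{LJ}(2) there are projections $f\in rJr$ and $g\in J$ with $f\,rer=rer$ and $ge=e$. Then $(r-f)e=0$, and so $(r-f)T(\K(L))=0$. By Lemma \ref{LJ}(3) there is $w\in J$ with $w^*w=g$ and $ww^*\le r-f$. Thus
\begin{equation}\label{Ew}
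bw=w,\qquad w^*y=0,\qquad w^*T(\K(L))=0 .
\end{equation}
The positive elements $z_1=1-e$, $z_2=T(h)$ and $z_3=e-T(h)$ have sum $1$. Define
$$y_1=yz_1^{1/2},\qquad y_2=T(Yh^{1/2}),\qquad y_3=2^{-1/2}wz_3^{1/2},$$
and put $y'=y_1+y_2+y_3$ and $r'=r-f-ww^*$. Then $y'-y\in J$, $r-r'\in J$ and $r'y'=0$.

\emph{Step 2: $y'$ is a strict solution.} Let $x\in\{1,b\}$. We have $y_1^*xy_2=0$, since $z_1$ commutes with $y$ and annihilates $T(\K(L))$. By \eqref{ET} and \eqref{Ew}, $y_1^*xy_3=y_2^*xy_3=0$. Therefore
$$y'^*xy'=z_1^{1/2}y^*xyz_1^{1/2}+T\big(h^{1/2}Y^*\pi(x)Yh^{1/2}\big)+\tfrac12z_3 .$$
For $x=1$ this gives $y'^*y'\le1-\gamma$. For $x=b$ we use \eqref{ET} and $a+\gamma\le1/2$ to get
\begin{equation}\label{Ecomm}
y'^*by'\ \ge\ \sum_{i=1}^3z_i^{1/2}(a+\gamma)z_i^{1/2}\ \ge\ a+\gamma/2 .
\end{equation}
The last inequality holds once $\|[h,\pi(a)]\|$ is small enough, in terms of $\gamma$ and $\|a\|$ only. Indeed, $[z_1,a]=0$ and $[z_2,a]=-[z_3,a]=T([h,\pi(a)])$.

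\emph{Step 3: $y'$ sees $u$.} If $k\in\K(L)$ has range in $L_0$, then $z_1T(k)=z_3T(k)=0$, so $y'T(k)=T(Yk)$. If $Y^*k$ has range in $L_0$, then $y'^*T(k)=y_2^*T(k)=T(Y^*k)$. Together with \eqref{ET} this gives $P(y')T(p_\xi)=T(P(Y)p_\xi)$. Hence $v^*P(y')v=\la P(Y)\xi,\xi\ra q$. It follows that $v^*\pi_{y'}(u)v\ge\frac7{10}q$, that is,
\begin{equation}\label{Esee}
v^*\big(\pi_{y'}(u)-\tfrac12\big)v\ge\tfrac15q .
\end{equation}

\emph{Step 4: return to $\M$.} Represent $r'$ by projections $r_n\le r$, and represent $y'$ by elements $y'_n$ with $r_ny_n'=0$. For $\omega$-almost all $n$, the projection $r_n$ is $X$-full, $y'_n$ is a strict solution, and $\|y'_n-y\|_{2,X}<\ep$. These $y_n'$ have room, and the elements $\pi_{y'_n}(u)$ represent $\pi_{y'}(u)$. By \eqref{Esee}, for $\omega$-almost all $n$,
$$v_n^*\,\pi_{y_n'}((u-\tfrac12)_+)\,v_n\ \ge\ v_n^*\big(\pi_{y'_n}(u)-\tfrac12\big)v_n\ \ge\ \tfrac1{10}q_n .$$
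Since $q_n$ is $X$-full, $\tilde y=y'_n$ is as required.
\end{proof}

\begin{thm}\label{Tgen}
Let $y_0\in\M$ be a strict solution with room and let $\ep>0$. There is a solution $y\in\M$ with $\|y-y_0\|_{2,X}<\ep$ such that $\tau\circ\pi_y$ is faithful on $U(B,a,b)$ for every $\tau\in X$.
\end{thm}

\begin{proof}
Let $\mathcal S$ be the $\|\cdot\|_{2,X}$-closure of the set of strict solutions with room. It is a complete metric space, and it consists of solutions. For fixed $u\in U$, the map $y\mapsto\pi_y(u)$ is $\|\cdot\|_{2,X}$-continuous on $\mathcal S$, as one sees by approximating $u$ by polynomials. Let $(u_i)$ be dense in the set of positive norm one elements of $U$. The sets
$$\mathcal S_i=\Big\{y\in\mathcal S:\min_{\tau\in X}\tau\big(\pi_y((u_i-\tfrac12)_+)\big)>0\Big\}$$
are open, and they are dense by Lemma \ref{Ldense}. By Baire's theorem there is $y\in\bigcap_i\mathcal S_i$ with $\|y-y_0\|_{2,X}<\ep$. Every nonzero closed ideal of $U$ contains some $(u_i-\frac12)_+$. So the ideal $\{u:\tau(\pi_y(u^*u))=0\}$ is zero for each $\tau\in X$.
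\end{proof}

\section{Construction of $A$}

\begin{df}
Let $(\M,X)$ be regular. An inclusion $B\subset B'$ of separable $X$-faithful \SCA s of $\M$ is a \emph{good extension} if it is a $KK$-equivalence, there is a conditional expectation $B'\to B$, and $B'$ has the LP whenever $B$ does.
\end{df}

\begin{lem}\label{Lstep}
Let $B\subset\M$ be separable and $X$-faithful, and let $\ep>0$.

(1) If $m\in\M$ is a contraction, there is a good extension $B'\cong B*\mathcal C$ which contains a contraction $y$ with $\|y-m\|_{2,X}<\ep$.

(2) If $x,z\in M_n(B)_+$ and $d(x)<d(z)$, there is a good extension $B'$ such that $(x-\ep)_+\lesssim z$ in $M_n(B')$.
\end{lem}

\begin{proof}
(1) Take $a=-1$ and $b=1$, so that $U(B,a,b)=B*\mathcal C$. Let $r$ be a projection of small constant trace $\dt>0$. Then $y_0=(1-\dt)(1-r)m$ is a strict solution with room, and it is $\|\cdot\|_{2,X}$-close to $m$. Apply Theorem \ref{Tgen}, put $B'=\pi_y(U)$, and use Proposition \ref{PU}.

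(2) By scaling, assume that $\|x\|\le1/4$. Since $\wh{f_{\ep/2}(x)}\le d(x)<d(z)$, compactness gives $\dt>0$ with $\wh{f_{\ep/2}(x)}<\wh{f_\dt(z)}$. The elements $a=x-\ep$ and $b=f_{\dt/2}(z)$ of $M_n(B)$ satisfy \eqref{Eab}. By (R1) there are projections in $M_n(\M)$,
$$p\in\Her((x-\ep/2)_+)\quad\text{and}\quad r_0\in\Her(f_\dt(z)),$$
which are such good approximate units that
$$x\le p/4+3\ep/4\quad\text{and}\quad\wh p\le\wh{f_{\ep/2}(x)}<\wh{r_0}.$$
Note that $br_0=r_0$. By (R2) there is $w$ with $w^*w=p$ and $ww^*\le r_0$. Then $y_0=2^{-1/2}w$ satisfies $y_0^*by_0=p/2\ge a+\ep/4$. So it is a strict solution, and $r_0-ww^*$ shows that it has room.

Apply Theorem \ref{Tgen} to $M_n(B)\subset M_n(\M)$. The image $\pi_y(U)$ contains the scalar matrices, so it equals $M_n(B')$ for some $B\subset B'\subset\M$. By Proposition \ref{PU}, $B'$ is a good extension. Finally, $a\le y^*by$ gives $a_+^2\le a_+^{1/2}y^*bya_+^{1/2}$. Hence $(x-\ep)_+=a_+\lesssim b\lesssim z$ in $M_n(B')$.
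\end{proof}

\begin{thm}\label{Tcon}
Let $(\M,X)$ be separable and regular, and let $B\subset\M$ be a separable $X$-faithful \SCA. Then $B$ has a good extension $A\subset\M$ such that

(1) the unit ball of $A$ is $\|\cdot\|_{2,X}$-dense in that of $\M$,

(2) $A$ has strict comparison by $X$, and

(3) $A$ is not exact.
\end{thm}

\begin{proof}
We construct good extensions $B=A_0\subset A_1\subset\cdots$. Once $A_k$ is known, choose a countable dense set $\mathcal D_k\subset\bigcup_nM_n(A_k)_+$ which contains $\mathcal D_{k-1}$ and is closed under $x\mapsto(x-t)_+$ for rational $t>0$. Fix a $\|\cdot\|_{2,X}$-dense sequence $(m_i)$ in the unit ball of $\M$. There are countably many tasks, of two kinds:

(a) for given $i$ and rational $\ep>0$, to adjoin a contraction within $\ep$ of $m_i$ in $\|\cdot\|_{2,X}$;

(b) for given $x,z\in\mathcal D_k$ with $d(x)<d(z)$ and rational $\ep>0$, to arrange $(x-\ep)_+\lesssim z$.

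\noindent
Lemma \ref{Lstep} performs any one task at any stage after its data are available. A diagonal enumeration performs them all. Let $A$ be the norm closure of $\bigcup_kA_k$, and put $\mathcal D=\bigcup_k\mathcal D_k$. Then (1) holds, and (3) holds since $A$ contains $\mathcal C$.

For $\tau\in X$, the kernel of $\pi_\tau|_A$ meets each $A_k$ trivially, so $A$ is $X$-faithful. Composing the conditional expectations gives conditional expectations $E_k:A\to A_k$ which converge pointwise to $\id_A$. If $B$ has the LP and $\phi$ is a u.c.p.\ map from $A$ to a quotient, then each $\phi\circ E_k$ is liftable, and hence so is $\phi$. The maps $E_k$ also show that the inductive system is admissible in the sense of \cite[Lemma 2.7]{MN}. By \cite[Proposition 2.6]{MN}, for each separable $C$ there is an exact sequence
$$0\to\varprojlim\nolimits^1KK_{*+1}(A_k,C)\to KK_*(A,C)\to\varprojlim KK_*(A_k,C)\to0 .$$
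All connecting maps are isomorphisms. So $KK_*(A,C)\to KK_*(B,C)$ is bijective for every $C$, and $B\subset A$ is a $KK$-equivalence. Thus $A$ is a good extension.

It remains to prove (2). By (b), it holds for pairs in $\mathcal D$. Let $x,z\in(A\otimes\K)_+$ satisfy $d(x)<d(z)$, and let $\ep>0$ be rational. The function $\wh{f_\ep(x)}$ is finite and continuous. By compactness there is a rational $\dt>0$ with
$$d((x-\ep)_+)\le\wh{f_\ep(x)}<\wh{f_{4\dt}(z)}\le d((z-2\dt)_+).$$
Choose $x',z'\in\mathcal D$ with $\|x-x'\|<\ep$ and $\|z-z'\|<\dt$. By \cite[Proposition 2.2]{Ro},
$$(x-3\ep)_+\lesssim(x'-2\ep)_+\lesssim(x-\ep)_+,\qquad(z-2\dt)_+\lesssim(z'-\dt)_+\lesssim z .$$
So $(x'-2\ep)_+$ and $(z'-\dt)_+$ are elements of $\mathcal D$ with $d((x'-2\ep)_+)<d((z'-\dt)_+)$. Hence $(x-3\ep)_+\lesssim z$. As $\ep$ is arbitrary, $x\lesssim z$.
\end{proof}

\section{Regularity of $A$}

The next lemma is a variant of a result of Ng and Robert \cite{NR}. We include the short proof.

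\begin{lem}\label{LQT}
Let $A$ be a unital \CA\ with strict comparison by a compact convex set $\emptyset\ne X\subset T(A)$. Then $QT(A)=T(A)=X$.
\end{lem}

\begin{proof}
Suppose that $\sigma\in QT(A)\setminus X$. By compactness there are positive contractions $x_1,\dots,x_k\in A$ such that $(\sigma(x_i))_i$ is not in the compact convex set $\{(\tau(x_i))_i:\tau\in X\}$. So there are integers $l_i$ with $\sum l_i\sigma(x_i)>\max_{\tau\in X}\sum l_i\tau(x_i)$. Replacing $x_i$ by $1-x_i$ where necessary, we may assume that $l_i\ge0$. A direct sum of copies of the $x_i$ is then a positive contraction $x\in M_n(A)$ with $\sigma(x)>\max\wh x$.

Put $x_N=\bigoplus_{j=1}^N(x-j/N)_+$. Every quasitrace $\rho$ satisfies $\rho(x)=\int_0^1d_\rho((x-t)_+)\,dt$. Comparing with Riemann sums gives $d(x_N)\le N\wh x$ and $d_\sigma(x_N)\ge N\sigma(x)-n$. For large $N$ there is an integer $l$ with $N\max\wh x<l<N\sigma(x)-n$. Then $x_N\lesssim1_{M_l(A)}$, so $d_\sigma(x_N)\le l$. This is a contradiction.
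\end{proof}

\begin{thm}\label{Treg}
The algebra $A$ of Theorem \ref{Tcon} is simple, and restriction identifies $X$ with $T(A)=QT(A)$. It has strict comparison and stable rank one, and
$$K_0(A)_+=\{0\}\cup\{g\in K_0(A):\tau(g)>0\text{ for all }\tau\in X\}.$$
\end{thm}

\begin{proof}
Restriction is injective on $X$ by density, so Lemma \ref{LQT} gives $T(A)=QT(A)=X$. If $z\in A_+\setminus\{0\}$, then $d(z)$ is bounded away from zero, as $A$ is $X$-faithful. So $1\lesssim z\otimes1_l$ for some $l$, and $A$ is simple. The formula for $K_0(A)_+$ follows from strict comparison and faithfulness.

By \cite[Theorem 1.1]{L}, a finite non-elementary separable simple \CA\ with strict comparison has stable rank one, provided that every strictly positive lower semicontinuous affine function $g$ on its quasitraces is the rank of a positive element of $A\otimes\K$. Write such a $g$ as the supremum of a sequence $0<g_1<g_2<\cdots$ in $\Aff(X)$. By (R3) there is a projection $p\in M_l(\M)$, for some $l$, with $\wh p=(g_k+g_{k+1})/2$. Let $x\in M_l(A)$ be a positive contraction close to $p$ in $\|\cdot\|_{2,X}$, and put $z_k=(x-\frac12)_+$. Then $\wh{f_1(x)}\le d(z_k)\le\wh{f_{1/2}(x)}$, and both bounds are uniformly close to $\wh p$. So we may arrange $g_k<d(z_k)<g_{k+1}$. By strict comparison the classes of the $z_k$ increase in the Cuntz semigroup, and their supremum has rank $g$.
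\end{proof}

\section{The range of the invariants}

We first show that regularity of the completion is necessary. The iteration in the proof of (R1) follows the method of Evington and Tikuisis \cite{ET}.

\begin{prop}\label{Pnec}
Let $A$ be a unital separable simple infinite dimensional \CA\ with strict comparison by traces and stable rank one. Put $X=T(A)$ and $\M=\overline A^{\,X}$. Then $(\M,X)$ is regular.
\end{prop}

\begin{proof}
By Lemma \ref{LQT}, $QT(A)=X$. We use two facts about stable rank one. Every strictly positive $f\in\Aff(X)$ is the rank of a positive element of $A\otimes\K$ (\cite{Th}). If $x\lesssim z$, there is $w$ with $w^*w=x$ and $ww^*\in\Her(z)$ (\cite{CEI}). So if $z\in A_+$, $f\in\Aff(X)$ and $0<f<d(z)$, there is a positive contraction $c\in\Her(z)$ with $d(c)=f$. By Dini's theorem $c^{1/k}$ converges in $\|\cdot\|_{2,X}$ to a projection $s(c)\in\M$, and $\wh{s(c)}=f$. Taking $z=1$ proves (R3).

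\emph{Proof of (R1).} We claim that for each positive contraction $z\in A$ there is a projection $p\in\M$ with
\begin{equation}\label{Eint}
pf_1(z)=f_1(z)\quad\text{and}\quad f_{1/4}(z)p=p .
\end{equation}
If the spectrum of $z$ misses a point of $(1/4,3/8)$, take a spectral projection. Otherwise let $g$ be $0$ on $[0,1/4]$, $1$ on $[3/8,1]$, and linear in between. Then
$$d((z-\tfrac38)_+)<\wh{g(z)}<d((z-\tfrac14)_+).$$
Choose a positive contraction $c$ in $C=\Her((z-\frac14)_+)$ with $d(c)=\wh{g(z)}$. Then $(z-\frac38)_+\lesssim c$. By \cite[Proposition 2.4]{Ro}, after conjugating $c$ by a unitary of $\widetilde C$, we have $(z-\frac12)_+\in\Her(c)$. Now $p=s(c)$ satisfies \eqref{Eint}.

Put $k=f_{1/4}-f_1$. Given a positive contraction $x\in\M$, choose a positive contraction $z\in A$ close to $x$ in $\|\cdot\|_{2,X}$, take $p$ as in \eqref{Eint}, and put
$$x'=f_1(x)+k(x)^{1/2}pk(x)^{1/2}.$$
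This is a positive contraction. With $z$ in place of $x$, the right side equals $p$. So $\|x'-x'^2\|_{2,X}$ can be made as small as we wish. Both $k(t)$ and $|f_1(t)-t|$ are bounded by a constant times $t(1-t)$ on $[0,1]$. Hence $\|x'-x\|_{2,X}\le K\|x-x^2\|_{2,X}$ for an absolute constant $K$. Also, $xa=a$ implies $x'a=a$, and $cx=x$ implies $cx'=x'$.

Let $y\in\M_+$ and $\ep>0$. Iterate this step, starting from $f_{2\ep}(y)$, with summable errors. We get a Cauchy sequence whose limit is a projection $p$ with $pf_{4\ep}(y)=f_{4\ep}(y)$ and $f_\ep(y)p=p$. Thus every hereditary subalgebra of $\M$ has an approximate unit of projections, which is (R1).

\emph{Proof of (R2).} Let $p,q\in M_n(\M)$ be projections with $\wh p\le\wh q$, and let $0<\eta<1$. Choose $c\in A_+$ with $d(c)=\eta$, and positive contractions $x,z\in M_n(A)$ close to $p,q$ in $\|\cdot\|_{2,X}$. If they are close enough, then $d(f_1(x))<d((z-\frac12)_+)+\eta$. So there is $w$ with $w^*w=f_1(x)$ and $ww^*\in\Her((z-\frac12)_+\oplus c)$. The upper $n\times n$ block $w_1$ of $w$ satisfies
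$$f_{1/2}(z)w_1=w_1\quad\text{and}\quad\wh{w_1^*w_1}\ge\wh{f_1(x)}-\eta .$$
So the contraction $t=qw_1p$ satisfies $\wh p-\wh{t^*t}\le2\eta$, again if the approximations are close enough. Apply Lemma \ref{Lcut} to $p-t^*t$ with $\dt=1/4$. It gives $g\le p$ with $\wh g\le8\eta$ and $(p-g)t^*t(p-g)\ge\frac12(p-g)$. The polar part $v$ of $t(p-g)$ then lies in $M_n(\M)$, with $v^*v=p-g$ and $vv^*\le q$. Since $\wh g\le\wh q-\wh{vv^*}$, we may repeat the argument with $g$ and $q-vv^*$, letting $\eta\to0$. The sum of the resulting partial isometries converges in $\|\cdot\|_{2,X}$ and shows that $p\lesssim q$.
\end{proof}

\begin{df}
Let $X$ be a metrizable Choquet simplex. An \emph{invariant over $X$} is a tuple $(G,G_+,g,F,X,\rho)$. Here $G$ and $F$ are countable abelian groups, $g\in G$, $\rho:G\to\Aff(X)$ is a homomorphism with $\rho(g)=1$, and $G_+=\{0\}\cup\{x\in G:\rho(x)>0\}$. These are the weakly unperforated Elliott invariants in the unital stably finite case. Each of them is the invariant of a unital separable simple amenable $\JS$-stable \CA\ satisfying the UCT (\cite{El}, \cite[Theorem 13.50]{GLN}).
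\end{df}

\begin{lem}\label{LD}
Let $(\M,X)$ be regular, where $X$ is a metrizable Choquet simplex. Let $D$ be a unital separable amenable \CA\ with $T(D)$ identified with $X$. Then there is a unital homomorphism $D\to\M$ inducing the identity on $X$.
\end{lem}

\begin{proof}
As in \cite{ELN}, we first embed an AF-algebra. Take a countable dense rational subspace of $\Aff(X)$ containing $1$, with the strict order. It is the $K_0$-group of a unital simple AF-algebra $B_0$ with $T(B_0)=X$. By (R2) and (R3), each finite dimensional stage of $B_0$ embeds unitally in $\M$ with the prescribed traces, uniquely up to unitary equivalence. So $B_0$ embeds in $\M$, inducing the identity on $X$. By completeness this extends to $\overline{B_0}^{\,X}$.

The completion $\overline{B_0}^{\,X}$ is factorial and has property $\Gamma$, and all traces of $D$ are uniformly amenable. In this situation \cite[Theorem D]{TC} says that each continuous affine map $X\to T(D)$ is induced by a homomorphism $D\to\overline{B_0}^{\,X}$. Compose the two maps.
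\end{proof}

\begin{thm}\label{Tmain}
For a separable tracially complete \CA\ $(\M,X)$ the following are equivalent.

(1) $(\M,X)$ is regular.

(2) $(\M,X)\cong(\overline A^{\,T(A)},T(A))$ for some unital separable simple infinite dimensional \CA\ $A$ with strict comparison by traces and stable rank one.

(3) $X$ is a metrizable Choquet simplex, and for every invariant $(G,G_+,g,F,X,\rho)$ over $X$ there is a \SCA\ $A\subset\M$ as in (2), with $\overline A^{\,X}=\M$ and
$$(K_0(A),K_0(A)_+,[1_A],K_1(A),T(A),\rho_A)\cong(G,G_+,g,F,X,\rho),$$
where $T(A)$ is identified with $X$ by restriction. Moreover, $A$ satisfies the UCT, has the LP, and is not exact.
\end{thm}

\begin{proof}
Proposition \ref{Pnec} gives (2)$\Rightarrow$(1). For (3)$\Rightarrow$(2), take $G=\Z$, $g=1$ and $F=0$. Theorems \ref{Tcon} and \ref{Treg}, with $B=\C$, give (1)$\Rightarrow$(2).

Assume (1). By (2), $X$ is a metrizable Choquet simplex. Let $D$ be a unital separable simple amenable \CA\ satisfying the UCT, with the given invariant. By Lemma \ref{LD} we may assume that $D\subset\M$, compatibly with the traces. As $D$ is simple, it is $X$-faithful. Apply Theorems \ref{Tcon} and \ref{Treg} with $B=D$. The inclusion $D\subset A$ is a unital $KK$-equivalence which induces the identity on $X$. In both algebras the order on $K_0$ is the strict order given by $X$. So the inclusion induces an isomorphism of Elliott invariants. Since $D$ satisfies the UCT and has the LP, so does $A$.
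\end{proof}

\begin{cor}\label{Cfactor}
Let $M$ be a II$_1$ factor with separable predual. Every invariant over a one-point simplex is the Elliott invariant of a weakly dense unital separable simple \SCA\ $A\subset M$ with the UCT, the LP, strict comparison and stable rank one. In particular, there is such an $A$ with a unique tracial state, with no projections other than $0$ and $1$, and for which $\C\to A$ is a $KK$-equivalence.
\end{cor}

\begin{proof}
A II$_1$ factor is regular, so Theorem \ref{Tmain} applies. For the last statement use Theorem \ref{Tcon} with $B=\C$. The trace is then faithful and takes integer values on projections.
\end{proof}

\begin{cor}\label{CZ}
Let $(\M,X)$ be a separable factorial tracially complete \CA, and fix an invariant over $X$. There is a unital separable simple $\JS$-stable \CA\ with this Elliott invariant and with uniform tracial completion $(\M,X)$ if and only if $\M$ is McDuff, that is, $\M\cong\M\overline\otimes\R$.
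\end{cor}

\begin{proof}
The completion of $A\otimes\JS$ is $\overline A^{\,T(A)}\overline\otimes\R$ (see \cite{TC}), which proves necessity. If $\M$ is McDuff, it is regular. An isomorphism $\M\overline\otimes\R\cong\M$ induces an affine homeomorphism of $X$. Transport the invariant by this homeomorphism and realize the result by $A\subset\M$ as in Theorem \ref{Tmain}. By \cite{GJS}, $A\otimes\JS$ has the same Elliott invariant as $A$. So it realizes the given pair.
\end{proof}

\begin{cor}\label{Ckum}
Let $B$ be a unital separable \CA\ with a faithful tracial state $\tau$. Then $B$ embeds unitally, by a $KK$-equivalence, in a separable simple \CA\ $A$ with strict comparison and stable rank one, whose unique tracial state extends $\tau$. If $B$ has the LP, so does $A$.
\end{cor}

\begin{proof}
Apply Theorems \ref{Tcon} and \ref{Treg} inside the II$_1$ factor $\pi_\tau(B)''*\R$.
\end{proof}

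\begin{rem}
(1) Stable rank one is automatic in Theorem \ref{Tmain}(2). By \cite{Th2}, a unital simple non-elementary \CA\ with strict comparison by traces is pure, and then \cite{L} applies. So Theorem \ref{Tmain} describes the range of the two invariants on all unital separable simple non-elementary \CA s with strict comparison by traces.

(2) If $M$ is not hyperfinite, the algebras of Corollary \ref{Cfactor} are not essentially tracially in the class of amenable \CA s in the sense of \cite[Definition 3.1]{FL}. Otherwise each finite subset of $M$ would be close in $2$-norm to an amenable \SCA, hence to a finite dimensional one, and $M$ would be hyperfinite. Thus these algebras cannot be obtained by the methods of \cite{D,FL}.

(3) Theorem \ref{Tmain} is an existence theorem, and we claim no uniqueness. Our algebras are never exact. This cannot be avoided for all $M$, since the weak closure of an exact \CA\ is weakly exact, and not every II$_1$ factor with separable predual is.
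\end{rem}

\end{document}
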